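\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the P\'olya--Szeg\H{o} Capacity Inequality\\[0.3em]
\large Comparison with Tangent Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp inequality
\[
C_{n-1}(K)\leq
\left[\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}\right]^{1/(n-1)}C_{n-2}(K)
\]
for the Riesz capacities of a compact set $K\subset\R^n$, $n\geq2$, and of its analogue for $C_q$ with $n-2<q<n$. P\'olya and Szeg\H{o} conjectured the planar case, and the inequalities were recently proved by Su, Sun and Xiong and by Deng. Our proof rests on one comparison. Suppose that a Riesz potential is at most $1$ everywhere and agrees to first order, at a point away from the charges, with the equilibrium potential of a ball. Then its Laplacian at that point is at least that of the ball's potential. Hence the increasing function that makes the potentials of balls harmonic makes the given potential subharmonic, and the minimum principle yields the inequality. The comparison replaces all the special-function calculations in the argument of Su, Sun and Xiong. We need no formula for the potential outside a ball, no ordinary differential equation, and no extension to a higher dimension.
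\end{abstract}
\noindent\textbf{Keywords:} Riesz capacity; logarithmic capacity; equilibrium potential; inversion; subharmonic function.

\section{Introduction}

Fix an integer $n\geq2$. For a compact set $K\subset\R^n$, write $\mathcal P(K)$ for the Borel probability measures on $K$. The Riesz energy and capacity with exponent $s\in(0,n)$ are
\begin{equation}\label{eq:riesz}
I_s(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|^s},\qquad
C_s(K)=\Bigl(\inf_{\mu\in\mathcal P(K)}I_s(\mu)\Bigr)^{-1/s},
\end{equation}
and their logarithmic counterparts in the plane are
\begin{equation}\label{eq:log}
I_0(\mu)=\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y),\qquad
C_0(K)=\exp\Bigl(-\inf_{\mu\in\mathcal P(K)}I_0(\mu)\Bigr).
\end{equation}
A set that carries no probability measure of finite energy has capacity zero. These definitions give $C_s(a+rK)=rC_s(K)$ for $a\in\R^n$ and $r>0$. The exponent $n-2$ corresponds to the Newtonian or logarithmic capacity of $K$ in $\R^n$, and the exponent $n-1$ to the Newtonian capacity of $K\times\{0\}$ in $\R^{n+1}$.

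P\'olya and Szeg\H{o} \cite[Conjecture (1.3)]{PS} conjectured in 1945 that
\[
C_1(K)\leq\frac2\pi\,C_0(K)
\]
for every compact planar set, the disk being extremal. Clark and Laugesen \cite[Conjecture 1.1]{CLtoward} posed the corresponding problem in every dimension. The purpose of this paper is to give a simpler proof of the following two theorems, which answer these questions.

\begin{theorem}[Adjacent dimensions]\label{thm:main}
If $n\geq2$ and $K\subset\R^n$ is compact, then
\begin{equation}\label{eq:main}
C_{n-1}(K)\leq\kappa_nC_{n-2}(K),\qquad
\kappa_n=\left[\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n+1)/2)}\right]^{1/(n-1)}.
\end{equation}
Equality holds for closed balls of positive radius, and so $\kappa_n$ cannot be lowered.
\end{theorem}

\begin{theorem}[General exponents]\label{thm:general}
If $n\geq2$, $n-2<q<n$ and $K\subset\R^n$ is compact, then
\begin{equation}\label{eq:general}
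C_q(K)^q\leq A_{n,q}\,C_{n-2}(K)^q,\qquad
A_{n,q}=\frac{\Gamma(n/2)}{\Gamma(1+q/2)\Gamma((n-q)/2)}.
\end{equation}
Equality holds for closed balls of positive radius, and so $A_{n,q}$ cannot be lowered.
\end{theorem}

Since $A_{n,n-1}=\kappa_n^{n-1}$, the second theorem contains the first. Our argument is the same for every $q$, so we prove them together.

We know of two earlier proofs. Deng \cite{Deng} extends the $(n-2)$-equilibrium potential of a smooth conductor to $\R^{n+1}$, proves a gradient estimate for the extension, and solves an ordinary differential equation to obtain a supersolution. The Dirichlet principle or a weighted comparison principle then gives the inequality for smooth sets, and approximation gives the general case.

The proof of Su, Sun and Xiong \cite{SSX} stays in $\R^n$ and is the closest to ours. They express the exterior potential of a ball as an incomplete beta function and use beta-integral identities to derive a moment inequality with an explicit sharp coefficient. After an inversion, this becomes a differential inequality for bounded potentials. They then check that a function built from the inverse of the incomplete beta function solves a differential equation with the same coefficient. This produces a superharmonic function, to which they apply a minimum principle that allows polar exceptional sets. They also determine all cases of equality, a question we do not consider.

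We follow the scheme of \cite{SSX}. Proposition~\ref{prop:sub} below is the inequality in their Lemma~3.2, and the use of inversion and of an integral over concentric balls is also found in their paper. The new point is to compare the potential directly with that of a \emph{tangent ball}. This removes the formula for the exterior potential, the explicit moment inequality and the differential equation. It also explains why the two coefficients computed in \cite{SSX} agree: balls give equality at both steps. At the end, restricting the measure to a compact subset lets us use the ordinary minimum principle.

A forerunner of Proposition~\ref{prop:sub}, for the kernel $|x|^{-n}$ and bounded densities, is due to Gustafsson and Putinar \cite{GP} in the plane and to Tkachev \cite{T} in higher dimensions. Lemma~\ref{lem:moment} is related to the moment inequalities for equilibrium measures of Clark and Laugesen \cite{CLmoments}. None of the results discussed above is used in the proof.

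\subsection{Preliminary results}

From now on $q\in(n-2,n)$ is fixed, $A=A_{n,q}$, and $B(a,r)$ is the closed ball with center $a$ and radius $r>0$. A \emph{measure} is a finite positive Borel measure with compact support. We write
\[
U^\sigma(x)=\int\frac{d\sigma(y)}{|x-y|^q},\qquad
k(r)=\begin{cases}r^{2-n},&n\geq3,\\ \log(1/r),&n=2.\end{cases}
\]
Tonelli's theorem gives $\int U^\sigma\,d\tau=\int U^\tau\,d\sigma$. Off the support of $\sigma$, the potential is smooth and
\begin{equation}\label{eq:derivatives}
\nabla U^\sigma(x)=q\int\frac{y-x}{|x-y|^{q+2}}\,d\sigma(y),\qquad
\Delta U^\sigma(x)=q(q+2-n)\int\frac{d\sigma(y)}{|x-y|^{q+2}}.
\end{equation}
The constant $q(q+2-n)$ is positive. We use the following classical facts.

\begin{theorem}[Equilibrium measures]\label{thm:frostman}
Let $K\subset\R^n$ be compact.
\begin{enumerate}
\item[(a)] If $C_q(K)>0$, there is a measure $\sigma$ on $K$ with $\sigma(K)=C_q(K)^q$ and $U^\sigma\leq1$ on $\R^n$.
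\item[(b)] If $c=C_{n-2}(K)>0$, there is $\mu\in\mathcal P(K)$ whose potential $V(x)=\int k(|x-y|)\,d\mu(y)$ satisfies $V\geq k(c)$ almost everywhere with respect to each measure on $K$ of finite $I_{n-2}$-energy.
\end{enumerate}
\end{theorem}

These statements go back to Frostman; see \cite[Chapters I and II]{L} or \cite[Chapter 4]{BHS}. In (a), $\sigma$ is $C_q(K)^q$ times the minimizer of $I_q$. In (b), $\mu$ is the minimizer of $I_{n-2}$.

\begin{theorem}[The unit ball]\label{thm:ball}
The ball $B=B(0,1)$ has $C_{n-2}(B)=1$ and $C_q(B)^q=A$. It carries a rotation-invariant measure $\nu$ of mass $A$ such that $U^\nu=1$ at every point of $B$.
\end{theorem}

See \cite[Chapter II, \S3]{L} and \cite[Appendix A]{CLcapacity}. The measure $\nu$ is a multiple of $(1-|y|^2)^{(q-n)/2}\,dy$, but we shall not need its density.

Finally, we use the minimum principle in the following form \cite[Chapter 3]{AG}. If $L$ is compact and $h$ is superharmonic on $\R^n\setminus L$, with $\liminf h\geq0$ at every point of $\partial L$ and at infinity, then $h\geq0$.

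\subsection{Outline of the proof}

Write $U^\nu(x)=\varphi(|x|)$. Given a potential $W=U^\sigma\leq1$, define $\rho$ off the support of $\sigma$ by $W=\varphi(\rho)$. For the equilibrium potential of $B(a,r)$ we have $\rho(x)=|x-a|/r$, so $k(\rho)$ is harmonic. We show that $k(\rho)$ is always subharmonic.

Balls depend on $n+1$ parameters, exactly enough to match the value and the gradient of $W$ at a noncritical point. By the chain rule, it suffices to show that $\Delta W$ is at least the Laplacian of the potential of this tangent ball. Inversion at the point turns value, gradient and Laplacian into mass, first moment and second moment. Section~2 compares second moments, Section~3 deduces subharmonicity, and Section~4 applies the minimum principle.

\section{Potentials of balls and second moments}

We first record the properties of $\varphi$ that we need. It equals $1$ on $[0,1]$, and $\varphi(t)\sim At^{-q}$ as $t\to\infty$. If $|e|=1$ and $|y|\leq1$, then $|te-y|$ has positive derivative for $t>1$. Hence $\varphi'<0$ on $(1,\infty)$, and $\varphi(t)\to\varphi(1)=1$ as $t\downarrow1$ by monotone convergence. Thus $\varphi$ maps $(1,\infty)$ diffeomorphically onto $(0,1)$; we denote the inverse by $\varphi^{-1}$.

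Let $\nu_{a,r}$ be $r^q$ times the image of $\nu$ under $y\mapsto a+ry$. This measure is carried by $B(a,r)$, and
\[
U^{\nu_{a,r}}(x)=\varphi(|x-a|/r).
\]

\begin{lemma}[Comparison of second moments]\label{lem:moment}
Let $\tau$ and $\tau_0$ be measures of equal mass. If $\tau_0$ is carried by $B(b,R)$ and $U^\tau\leq U^{\tau_0}$ on $B(b,R)$, then
\[
\int|y-b|^2\,d\tau(y)\geq\int|y-b|^2\,d\tau_0(y).
\]
\end{lemma}

\begin{proof}
For every $r>0$ we have
\begin{equation}\label{eq:concentric}
\int\varphi(|y-b|/r)\,d\tau(y)\leq\int\varphi(|y-b|/r)\,d\tau_0(y).
\end{equation}
Indeed, if $r\leq R$, the two sides equal $\int U^\tau\,d\nu_{b,r}$ and $\int U^{\tau_0}\,d\nu_{b,r}$, and the hypothesis applies. If $r>R$, the right side is the common mass, and $\varphi\leq1$.

Subtract both sides of \eqref{eq:concentric} from the common mass, and integrate with respect to $r\,dr$ over $(0,\infty)$. The lemma follows because, by scaling,
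\[
\int_0^\infty\bigl(1-\varphi(|y-b|/r)\bigr)\,r\,dr=\gamma\,|y-b|^2,\qquad
\gamma=\int_0^1\bigl(1-\varphi(1/t)\bigr)\,t\,dt\in(0,\infty).\qedhere
\]
\end{proof}

\section{Tangent balls and a subharmonic function}

Inversion turns Lemma~\ref{lem:moment} into a pointwise statement about Laplacians.

\begin{lemma}[Comparison with a tangent ball]\label{lem:tangent}
Let $\sigma$ be a measure with $W=U^\sigma\leq1$ on $\R^n$, let $W_0=U^{\nu_{a,r}}$, and let $x\notin B(a,r)\cup\supp\sigma$. If $W(x)=W_0(x)$ and $\nabla W(x)=\nabla W_0(x)$, then
\[
\Delta W(x)\geq\Delta W_0(x).
\]
\end{lemma}

\begin{proof}
Translate so that $x=0$, and put $y^*=y/|y|^2$. For a measure $\lambda$ with $0\notin\supp\lambda$, let $\lambda^*$ be the image of $|y|^{-q}\,d\lambda(y)$ under $y\mapsto y^*$. The identity $|y^*-z^*|=|y-z|/(|y||z|)$ gives
\begin{equation}\label{eq:kelvin}
U^{\lambda^*}(z^*)=|z|^q\,U^\lambda(z),\qquad z\neq0,
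\end{equation}
and \eqref{eq:derivatives} gives
\begin{equation}\label{eq:jets}
U^\lambda(0)=\int d\lambda^*,\qquad
\nabla U^\lambda(0)=q\int y\,d\lambda^*,\qquad
\Delta U^\lambda(0)=q(q+2-n)\int|y|^2\,d\lambda^*.
\end{equation}

Take $\tau=\sigma^*$ and $\tau_0=(\nu_{a,r})^*$. By \eqref{eq:jets}, they have the same mass and the same first moment. Since $0\notin B(a,r)$, inversion maps $B(a,r)$ onto a closed ball $B(b,R)$, which carries $\tau_0$. On $B(a,r)$ we have $W\leq1=W_0$, so \eqref{eq:kelvin} gives $U^\tau\leq U^{\tau_0}$ on $B(b,R)$. Lemma~\ref{lem:moment} now yields
\[
\int|y|^2\,d(\tau-\tau_0)=\int|y-b|^2\,d(\tau-\tau_0)\geq0,
\]
where the equality holds because $\tau-\tau_0$ annihilates affine functions. The last formula in \eqref{eq:jets} completes the proof.
\end{proof}

\begin{proposition}[Subharmonicity]\label{prop:sub}
Let $\sigma\neq0$ be a measure with $W=U^\sigma\leq1$ on $\R^n$. On $\R^n\setminus\supp\sigma$, the function $\rho=\varphi^{-1}(W)$ is well defined, smooth and greater than $1$, and $k(\rho)$ is subharmonic.
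\end{proposition}

\begin{proof}
Off the support we have $\Delta W>0$ by \eqref{eq:derivatives}. So $W$ has no maximum there, and $0<W<1$. This proves the assertions about $\rho$. The function $\Psi=k\circ\varphi^{-1}$ is smooth on $(0,1)$ with $\Psi'>0$, and $k(\rho)=\Psi(W)$ satisfies
\begin{equation}\label{eq:chain}
\Delta[\Psi(W)]=\Psi'(W)\,\Delta W+\Psi''(W)\,|\nabla W|^2.
\end{equation}
Fix $x\notin\supp\sigma$. If $\nabla W(x)=0$, the right side is positive at $x$. Otherwise $\nabla\rho(x)\neq0$, and we set
\[
r=1/|\nabla\rho(x)|,\qquad a=x-r^2\rho(x)\nabla\rho(x).
\]
Then $y\mapsto|y-a|/r$ has the same value and gradient at $x$ as $\rho$. In particular $x\notin B(a,r)$, and $W_0(y)=\varphi(|y-a|/r)$ has the same value and gradient at $x$ as $W$. Lemma~\ref{lem:tangent} and the chain rule \eqref{eq:chain}, applied to both $W$ and $W_0$, give
\[
\Delta[\Psi(W)](x)\geq\Delta[\Psi(W_0)](x).
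\]
The right side vanishes, because $\Psi(W_0(y))=k(|y-a|/r)$ is harmonic near $x$.
\end{proof}

\section{Proof of the main theorem}

It remains to compare the subharmonic function $k(\rho)$ with the Newtonian or logarithmic equilibrium potential.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
We may assume that $C_q(K)>0$. Take $\sigma$ from Theorem~\ref{thm:frostman}(a). Since $I_q(\sigma)\leq\sigma(K)$, and $k(r)$ is at most a constant times $r^{-q}$ for $0<r\leq\operatorname{diam}K$, we have $I_{n-2}(\sigma)<\infty$. Hence $c=C_{n-2}(K)>0$, and the potential $V$ of Theorem~\ref{thm:frostman}(b) satisfies $V\geq k(c)$ $\sigma$-almost everywhere. By inner regularity of $\sigma$, inequality \eqref{eq:general} will follow if we show that $\sigma(L)\leq Ac^q$ for every compact $L\subset K$ on which $V\geq k(c)$.

Fix such a set with $\sigma(L)>0$, and define $R>0$ by $\sigma(L)=AR^q$. We must show that $R\leq c$. Apply Proposition~\ref{prop:sub} to the restriction $\sigma|_L$. This gives a function $\rho>1$ on $\R^n\setminus L$ such that $k(\rho)$ is subharmonic. As $|x|\to\infty$, we have $\varphi(\rho(x))\sim AR^q|x|^{-q}$. Since $\varphi(t)\sim At^{-q}$ and $\mu$ is a probability measure,
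\begin{equation}\label{eq:infinity}
\rho(x)\sim|x|/R,\qquad V(x)=k(|x|)+o(|x|^{2-n}).
\end{equation}
The potential $V$ is superharmonic on $\R^n$. In particular it is lower semicontinuous, so $\liminf V\geq k(c)$ at every point of $L$.

Suppose that $n\geq3$. The function
\[
h=c^{n-2}V-\rho^{2-n}
\]
is superharmonic on $\R^n\setminus L$, has nonnegative lower limit on $\partial L$, and tends to $0$ at infinity. Hence $h\geq0$. By \eqref{eq:infinity}, $|x|^{n-2}h(x)\to c^{n-2}-R^{n-2}$, so $R\leq c$.

Suppose that $n=2$. For $0<\theta<1$, the function
\[
h_\theta=\theta\,(V+\log c)+\log\rho
\]
is superharmonic on $\R^2\setminus L$, has nonnegative lower limit on $\partial L$, and tends to $+\infty$ at infinity by \eqref{eq:infinity}. Hence $h_\theta\geq0$. Letting first $\theta\uparrow1$ and then $|x|\to\infty$ gives $\log c-\log R\geq0$, so again $R\leq c$.

This proves \eqref{eq:general}, and the choice $q=n-1$ gives \eqref{eq:main}. Equality holds for the unit ball by Theorem~\ref{thm:ball}, and for every closed ball of positive radius by translation and scaling.
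\end{proof}

\end{document}
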